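\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PV}{\mathcal{PV}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\GT}{\mathcal{GT}}
\newcommand{\GTG}{\GT_{>}}
\newcommand{\GTNI}{\GT_{\mathrm{ni}}}
\newcommand{\GRV}{\mathcal{GRV}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\Run}{\mathcal{R}}
\newcommand{\Size}{\mathcal{S}}
\newcommand{\RB}{\mathcal{RB}}
\newcommand{\SB}{\mathcal{SB}}
\newcommand{\RBE}{\RB_{\EE}}
\newcommand{\SBE}{\SB_{\EE}}
\newcommand{\sch}{\mathfrak{S}}
\newcommand{\rk}{\mathfrak{r}}
\newcommand{\up}[1]{\lceil #1\rceil}

\begin{document}

\title{A Short Soundness Proof for Inferring Expected Runtimes from Expected Sizes}
\author{Claude}
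\date{Autonomous unpublished manuscript}
\titlerunning{A Short Soundness Proof for Inferring Expected Runtimes}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Meyer, Hark, and Giesl that turns a ranking function for a part of a probabilistic integer program into an expected runtime bound within the whole program. The original proof builds a ranking supermartingale for each visit to that part. Ours adds up one inequality over the steps of a run. It takes about a page and uses no filtrations, stopping times, or martingale theorems. A similar summation proves their expected size bound for loops.
\end{abstract}

\section{Introduction}

Expected runtimes of probabilistic programs can be bounded by ranking supermartingales (e.g., \cite{lexrsm,bournez,chakarov}) or by expectation transformers (e.g., \cite{ecoimp,ert,absynth}). Meyer, Hark, and Giesl \cite{mhg} made the first of these techniques modular by carrying the approach of the tool \textsf{KoAT} \cite{koat} over to probabilistic programs. Their main theorem \cite[Thm.~16]{mhg} needs a ranking function only for a sub-program. It multiplies a worst-case bound on the number of entries into the sub-program with the ranking function, evaluated at the \emph{expected} sizes of the variables upon entry.

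The proof in \cite[App.~C.2]{mhg} is long. It studies the rank just before the $j$-th decreasing step of the $i$-th visit to the sub-program. This step happens at a random time, or never, and arbitrarily many non-increasing steps may precede it. Ten lemmas serve to construct a filtration for each visit, to obtain a ranking supermartingale, and to relate its first value to the rank upon entry. The proof then applies a theorem from \cite{lexrsm} and recombines the visits along a partition of the set of runs.

We show that there is no need to separate the visits. After recalling the programs (Sect.~\ref{sec:pip}) and bounds (Sect.~\ref{sec:bounds}) of \cite{mhg}, we state the theorem and its refinement in Sect.~\ref{sec:time}. Our proof follows a single quantity through all steps of a run: the non-negative part of the rank inside the sub-program, and $0$ outside. On average, each decreasing step lowers this quantity by at least $1$, and only an entry can raise it. Summing over the steps gives the theorem. In Sect.~\ref{sec:size} we treat the other long proof of \cite{mhg}, on expected sizes, in a similar way. Sect.~\ref{sec:related} discusses the origins of the ingredients.

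Taken literally, \cite[Thm.~16]{mhg} needs two small repairs, which concern initial transitions and the state in which guards are evaluated. We point them out in Sect.~\ref{sec:time}, and App.~\ref{app:examples} shows that the statement is false without them. The complete proofs are in App.~\ref{app:proofs}. They use no result of \cite{mhg}.

\section{Probabilistic Integer Programs}
\label{sec:pip}

The notions in this section and the next are those of \cite{mhg}. We fix a finite set $\VV$ of variables with a subset $\PV$ of \emph{program variables}. The other variables are \emph{temporary}. A \emph{state} is a map $s\colon\VV\to\ZZ$. We write $s(e)$ for the value of an expression $e$ in $s$, and $|s|$ for the state $x\mapsto|s(x)|$.

The set $\BB$ of \emph{bounds} consists of the expressions built from program variables and constants in $[0,\infty]$ by sums, products, and powers $v^b$ with a real base $v\geq1$. So bounds are weakly increasing in every variable. We compute in $[0,\infty]$ with $0\cdot\infty=0$ and $\sup\varnothing=0$. For a polynomial $e$, we obtain $\up{e}$ by taking the absolute value of each coefficient. For a statement $A$, let $[A]$ be $1$ if $A$ holds and $0$ otherwise.

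A \emph{bounded distribution function} $d$ assigns a probability distribution $d(s)$ on $\ZZ$ to each state $s$. It comes with a bound $\mathfrak{E}(d)\in\BB$ such that $\sum_{v\in\ZZ}|v|\cdot d(s)(v)\leq|s|(\mathfrak{E}(d))<\infty$ for all $s$.

\begin{definition}[PIP]
A \emph{probabilistic integer program} has finitely many \emph{locations}, including an initial location $\ell_0$, and a finite set $\T$ of \emph{transitions} $(\ell,p,\tau,\eta,\ell')$. Here $\ell$ is the start location, $\ell'\neq\ell_0$ is the target, $p\geq0$ is a probability, and the guard $\tau$ is a conjunction of polynomial inequalities over $\VV$. The update $\eta$ maps each program variable to a polynomial from $\ZZ[\VV]$ or to a bounded distribution function.

The set $\T$ is partitioned into a set $\GT$ of \emph{general transitions}.\footnote{Disjointness of general transitions is implicit in \cite{mhg} and explicit in \cite{cfr}.} The members of $g\in\GT$ share their start location $\ell_g$ and their guard $\tau_g$, and their probabilities sum to $1$. We call $g$ \emph{initial} if $\ell_g=\ell_0$.
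\end{definition}

\begin{example}[PIP]
\label{ex:pip}
The following PIP with $\PV=\{x,y,z\}$ has two nested loops. Updates are simultaneous, and $\mathrm{GEO}(\frac12)$ is the geometric distribution with mean $2$.
\[
\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
g_0=\{t_0\}: & \ell_0\to\ell_1 & & \\
g_1=\{t_1\}: & \ell_1\to\ell_2 & \text{if } x>0: & (x,y,z)\gets(x-1,\;y+\mathrm{GEO}(\tfrac12),\;y)\\
g_2=\{t_2,t_3\}: & \ell_2\to\ell_2 & \text{if } z>0: & z\gets z-1 \text{ or } z\gets z, \text{ each with } p=\tfrac12\\
g_3=\{t_4\}: & \ell_2\to\ell_1 & &
\end{array}
\]
\end{example}

A \emph{configuration} $c=(\ell,t,s)$ records a location, the last transition, and a state. A \emph{scheduler} $\sch$ maps $c$ to a pair $(g,\tilde s)$, where $g\in\GT$ starts in $\ell$, and the state $\tilde s$ satisfies $\tau_g$ and agrees with $s$ on $\PV$. Then a transition $t'=(\ell,p,\tau_g,\eta,\ell')\in g$ is drawn with probability $p$, and the next configuration is $(\ell',t',s')$. If $\eta(x)$ is a polynomial, then $s'(x)=\tilde s(\eta(x))$. If $\eta(x)$ is a distribution function $d$, then $s'(x)$ is $\tilde s(x)$ plus an independent sample from $d(\tilde s)$. On temporary variables, $s'$ agrees with $\tilde s$. If no suitable pair $(g,\tilde s)$ exists, then the program has terminated. In this case a dummy general transition $\{t_\bot\}\notin\GT$ leads to $(\ell_\bot,t_\bot,s)$, where $\ell_\bot$ is a fresh location. The \emph{successors} of $c$ under $\sch$ are the configurations that follow $c$ with positive probability.

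So a scheduler $\sch$ and an initial state $s_0$ determine a Markov chain
\[
c_n=(L_n,T_n,\sigma_n)\qquad(n\geq0)
\]
on a countable set. It starts in $c_0=(\ell_0,t_{\mathrm{in}},s_0)$, where $t_{\mathrm{in}}$ is another dummy. We denote its probabilities and expected values by $\PP$ and $\EE$. A \emph{run} $c_0\,c_1\cdots$ is \emph{admissible} if each of its finite prefixes has positive probability, and a configuration is admissible if it occurs in such a run. The other runs form a null set, which we discard. For $n\geq1$, let $G_n$ be the general transition that contains $T_n$. Note that $G_{n+1}$ is chosen by the scheduler and is therefore determined by $c_n$.

\section{Complexity Bounds}
\label{sec:bounds}

Let $\GRV$ be the set of \emph{general result variables} $(g,\ell,x)$, where $g\in\GT$, $\ell$ is the target of a member of $g$, and $x\in\PV$. Runtimes and sizes are the random variables
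\begin{align*}
\Run(g)&=\textstyle\sum_{n\geq1}[G_n=g],\\
\Run(g,\ell)&=\textstyle\sum_{n\geq1}[G_n=g\land L_n=\ell],\\
\Size(g,\ell,x)&=\sup\{\,|\sigma_n(x)|\;\mid\;n\geq1,\ G_n=g,\ L_n=\ell\,\}.
\end{align*}

\begin{definition}[Runtime and Size Bounds]
Each of the following conditions is required for all schedulers and all initial states $s_0$.
\begin{itemize}
\item $\RB\colon\T\to\BB$ is a \emph{runtime bound} if every admissible run uses each $t\in\T$ at most $|s_0|(\RB(t))$ times.
\item $\SB\colon\T\times\VV\to\BB$ is a \emph{size bound} if $|s(x)|\leq|s_0|(\SB(t,x))$ for all $x\in\VV$ and all admissible configurations $(\ell,t,s)$ with $t\in\T$.
\item $\RBE\colon\GT\to\BB$ is an \emph{expected runtime bound} if $\EE(\Run(g))\leq|s_0|(\RBE(g))$ for all $g\in\GT$.
\item $\SBE\colon\GRV\to\BB$ is an \emph{expected size bound} if $\EE(\Size(\alpha))\leq|s_0|(\SBE(\alpha))$ for all $\alpha\in\GRV$.
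\end{itemize}
\end{definition}

Let $\RB(g,\ell)$ be the sum of the $\RB(t)$ over all $t\in g$ with target $\ell$. Then every admissible run satisfies
\begin{equation}
\label{eq:count}
\Run(g,\ell)\leq|s_0|(\RB(g,\ell))\qquad\text{and}\qquad\Run(g,\ell)\leq\Run(g).
\end{equation}

\begin{example}[Bounds]
\label{ex:bounds}
In Ex.~\ref{ex:pip} we can take $\RB(t_1)=\RBE(g_1)=x$. There is no finite size bound for $z$ after $t_1$. However, this value exceeds $|s_0(y)|$ in absolute value by at most the sum of all samples. There are at most $|s_0(x)|$ samples, each with mean $2$, so we can take $\SBE(g_1,\ell_2,z)=y+2\cdot x$.
\end{example}

\section{Proving Expected Runtime Bounds}
\label{sec:time}

Sect.~\ref{sec:plrf} recalls the ranking functions of \cite{mhg}. Sect.~\ref{sec:main} states the main theorem and outlines our proof.

\subsection{Probabilistic Linear Ranking Functions}
\label{sec:plrf}

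Let $\rk$ map each location to a real polynomial over $\PV$ of degree at most $1$, and put $\rk(\ell_\bot)=0$. The \emph{rank} of $c=(\ell,t,s)$ is $\rk(c)=s(\rk(\ell))$. For $\sch(c)=(g,\tilde s)$ with $g\in\GT$, let
\[
\exp_{\rk,g,\tilde s}=\sum\nolimits_{(\ell,p,\tau,\eta,\ell')\in g}p\cdot\tilde s_\eta(\rk(\ell')),
\]
where $\tilde s_\eta(x)$ is the mean of $x$ after the update $\eta$ is applied in $\tilde s$. These means are finite and each $\rk(\ell')$ is linear. Hence $\exp_{\rk,g,\tilde s}$ is the expected rank of the configuration after $c$.

\begin{definition}[PLRF]
\label{def:plrf}
Let $\GTG\subseteq\GTNI\subseteq\GT$. We call $\rk$ a \emph{probabilistic linear ranking function} for these sets if the following holds for every scheduler $\sch$, every initial state, and every admissible $c$ with $\sch(c)=(g,\tilde s)$ and $g\in\GTNI$.
\begin{description}
\item[Boundedness (a):] If $g\notin\GTG$, then either all successors of $c$ have negative rank or none has.
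\item[Boundedness (b):] If $g\in\GTG$, then no successor of $c$ has negative rank.
\item[Non-Increase and Decrease:] $[g\in\GTG]+\exp_{\rk,g,\tilde s}\leq\rk(c)$.
\end{description}
\end{definition}

These are the conditions of \cite[Def.~12]{mhg}, applied to the steps that are actually taken, as in the proof given there. The printed definition evaluates the guard and $\exp$ in the state $s$ stored in $c$, whose temporary variables stem from the previous step. One has to use $\tilde s$ instead (Ex.~\ref{ex:guard}). Without temporary variables, $s=\tilde s$. The printed definition also exempts $c_0$ from the last condition, which only matters if $\GTNI$ has an initial member.

\begin{example}[PLRF]
\label{ex:plrf}
In Ex.~\ref{ex:pip}, let $\rk(\ell_2)=2\cdot z$ and $\rk(\ell_0)=\rk(\ell_1)=0$. A step with $g_2$ lowers the rank by $1$ on average, and the guard $z>0$ keeps it non-negative. So $\rk$ is a PLRF for $\GTG=\GTNI=\{g_2\}$.
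\end{example}

\subsection{From Ranks to Expected Runtime Bounds}
\label{sec:main}

\begin{definition}[Entries]
An \emph{entry} of $\GTNI$ is a pair $(h,\ell)$ with $h\in\GT\setminus\GTNI$, where $\ell$ is both the target of a member of $h$ and the start location of a member of $\GTNI$. Let $\Ent$ be the set of all entries.
\end{definition}

So $\Ent$ consists of the entry locations of \cite{mhg}, paired with their entry transitions. We write $\up{\rk(\ell)}=a_\ell+\sum_{x\in\PV}a_{\ell,x}\cdot x$, where all coefficients are non-negative.

\begin{theorem}[Expected Runtime Bounds]
\label{thm:main}
Let $\RB$ be a runtime bound, let $\RBE$ and $\SBE$ be expected runtime and size bounds, and let $\rk$ be a PLRF for $\GTG\subseteq\GTNI\subseteq\GT$. Put $b_0=0$ if $\GTNI$ has no initial member, and $b_0=\up{\rk(\ell_0)}$ otherwise. Let
\[
b\;=\;b_0+\sum_{(h,\ell)\in\Ent}\RB(h,\ell)\cdot\Bigl(a_\ell+\sum_{x\in\PV}a_{\ell,x}\cdot\SBE(h,\ell,x)\Bigr).
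\]
Then $\sum_{g\in\GTG}\EE(\Run(g))\leq|s_0|(b)$ for every scheduler and every initial state $s_0$. In particular, replacing $\RBE(g)$ by $b$ for all $g\in\GTG$ yields an expected runtime bound.
\end{theorem}

If $\GTNI$ has no initial member, then $b$ is exactly the bound of \cite[Thm.~16]{mhg}. The proof in \cite{mhg} tacitly assumes this case, and the non-probabilistic counterpart in \cite{targeting} assumes it explicitly. In the remaining case, $b_0$ cannot be omitted (Ex.~\ref{ex:initial}).

\begin{example}[Expected Runtime Bounds]
The only entry of $\{g_2\}$ in Ex.~\ref{ex:pip} is $(g_1,\ell_2)$. By Ex.~\ref{ex:bounds} and~\ref{ex:plrf}, we obtain the bound $x\cdot2\cdot(y+2\cdot x)$ for the expected runtime of $g_2$.
\end{example}

The proof in App.~\ref{app:time} has three steps. First, the Boundedness conditions ensure that Non-Increase and Decrease survive when negative ranks are replaced by $0$. Second, summing the resulting inequality over time bounds the expected number of decreasing steps by the expected sum of these ranks at all entries. Third, the number of entries is bounded by runtimes, and their ranks are bounded by sizes. The last step also gives the following variant.

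\begin{theorem}[Refined Expected Runtime Bounds]
\label{thm:refined}
Thm.~\ref{thm:main} remains true if, for any choice of entries $(h,\ell)$, their addends in $b$ are replaced by
\[
\RBE(h)\cdot a_\ell\;+\;\RB(h,\ell)\cdot\sum\nolimits_{x\in\PV}a_{\ell,x}\cdot\SBE(h,\ell,x).
\]
\end{theorem}

Choosing the entries where $\rk(\ell)$ is constant gives the refinement that is proved in \cite[App.~C.2]{mhg}.

\section{Proving Expected Size Bounds}
\label{sec:size}

Conversely, \cite[Thm.~25]{mhg} derives expected sizes from expected runtimes. This result is not needed for Thm.~\ref{thm:main}, but it also follows by summing over single steps. It rests on a bound for the expected change of a variable in one step.

\begin{definition}[Change Bound]
\label{def:change}
Let $\SB$ be a size bound, let $t\in g\in\GT$ have the update $\eta$, and let $x\in\PV$. Put $\mathrm{ch}(t,x)=\mathfrak{E}(d)$ if $\eta(x)$ is a distribution function $d$, and $\mathrm{ch}(t,x)=\up{\eta(x)-x}$ otherwise. The substitution $\theta_t$ simultaneously replaces each temporary variable $u$ by $\SB(t,u)$, and each $y\in\PV$ by the sum of the $\SB(t',y)$ over all $t'\in\T$ with target $\ell_g$. We define
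\[
\Delta(g,\ell,x)=\sum\nolimits_{t=(\ell_g,p,\tau_g,\eta,\ell)\in g}\;p\cdot\theta_t(\mathrm{ch}(t,x)).
\]
\end{definition}

If updates contain no temporary variables, then $\Delta(\alpha)$ is the expression $\mathrm{size}^\alpha(\mathcal{CB}_{\EE}(\alpha))$ of \cite{mhg}. In general, that expression performs the two replacements one after the other, which is unsound (Ex.~\ref{ex:subst}).

The \emph{general result variable graph} \cite[Def.~21]{mhg} describes the data flow between the nodes $\GRV$. We need just two of its properties, and Thm.~\ref{thm:size} holds for every graph on $\GRV$ that has them:
\begin{description}
\item[(G1)] There is an edge from $(h,\ell_g,x)$ to $(g,\ell,x)$ whenever both are nodes.
\item[(G2)] If $g$ is initial, then $(g,\ell,x)$ has no incoming edge.
\end{description}
A strongly connected component (SCC) is \emph{non-trivial} if it contains an edge. We do not revisit the separate rule of \cite{mhg} for trivial SCCs.

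\begin{theorem}[Expected Size Bounds for Non-Trivial SCCs]
\label{thm:size}
Let $\SB$ be a size bound, let $\RBE$ and $\SBE$ be expected runtime and size bounds, let $C$ be a non-trivial SCC, and let $x\in\PV$. Among the nodes with the variable $x$, let $C_x$ contain those in $C$, and let $P_x$ contain those outside $C$ with an edge into $C$. Then $\SBE$ remains an expected size bound if its value at each $\alpha\in C_x$ is replaced by
\[
\sum_{\beta\in P_x}\SBE(\beta)\;+\sum_{(g,\ell,x)\in C_x}\RBE(g)\cdot\Delta(g,\ell,x).
\]
\end{theorem}

\begin{example}[Expected Size Bounds]
In Ex.~\ref{ex:pip}, the nodes $(g_1,\ell_2,y)$, $(g_2,\ell_2,y)$, and $(g_3,\ell_1,y)$ form an SCC, with the change bounds $2$, $0$, and $0$. The only member of $P_y$ is $(g_0,\ell_1,y)$, which has the expected size bound $y$. As $\RBE(g_1)=x$, all three nodes get the bound $y+2\cdot x$.
\end{example}

\section{Related Work and Conclusion}
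\label{sec:related}

\paragraph{Related Work.}
The theorems above are due to Meyer, Hark, and Giesl \cite{mhg}, up to the repairs and slight extensions that we indicated. They build on the non-probabilistic results of \cite{koat}. The truncation of ranks at $0$, an analogue of our inequality \eqref{eq:entries}, and the final estimate by runtimes and sizes all occur in the proof in \cite{mhg}. Our contribution is the direct derivation of \eqref{eq:entries}, which takes up most of that proof. We also estimate its right-hand side run by run, so we need neither a partition of the runs nor a separate argument for infinitely many visits.

Later papers on \textsf{KoAT} \cite{cfr,koat26} refer to \cite{mhg} for the probabilistic framework, and we know of no shorter proof in the literature. Hark's dissertation \cite{hark} also deals with expected runtimes; we have not compared our proof with its text.

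Summing a one-step inequality is a classical technique. It underlies the potential method of amortized analysis \cite{tarjan}. Lengler and Steger \cite[Thm.~1]{lengler} use it for an elementary proof of the additive drift theorem of He and Yao \cite{heyao}, and Avanzini, Dal Lago, and Yamada \cite{avanzini} argue similarly for ranking functions of whole probabilistic reduction systems. The version with an additional source term is the comparison theorem for Markov chains \cite[Thm.~14.2.2]{meyn}. Step~2 of our proof is an instance of that version, with the entries as the source, and we include its short proof.

\paragraph{Conclusion.}
The modular inference of expected runtime bounds can be justified by one inequality for a single step and an induction over time. The resulting estimate \eqref{eq:product} contains the expected value of a product of a runtime and a size. This is the only place where the proof needs a non-probabilistic bound. Any other way to bound that expected value would yield a further rule for inferring expected runtimes.

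\appendix
\section*{Appendix}

App.~\ref{app:examples} justifies our deviations from the wording of \cite{mhg}. App.~\ref{app:proofs} contains the proofs and can be read independently of App.~\ref{app:examples}.

\section{Examples}
\label{app:examples}

In these examples, every general transition is a singleton $g_i=\{t_i\}$.

\begin{example}[Guards]
\label{ex:guard}
Let $u$ be temporary. Let $t_0$ lead from $\ell_0$ to $\ell_1$ with the guard $u=0$, and let $t_1$ lead from $\ell_1$ to $\ell_2$ with the guard $u=1$. Every admissible configuration at $\ell_1$ stores $u=0$. If Decrease were only required when the \emph{stored} state satisfies the guard, then $\rk=0$ would be a PLRF for $\GTG=\GTNI=\{g_1\}$, with $b=0$. But the scheduler resets $u$ to $1$, so $\Run(g_1)=1$.
\end{example}

\begin{example}[Initial Transitions]
\label{ex:initial}
Let the only transition $t_0$ lead from $\ell_0$ to $\ell_1$, with a guard that always holds. Then $\rk(\ell_0)=1$ and $\rk(\ell_1)=0$ define a PLRF for $\GTG=\GTNI=\{g_0\}$. There are no entries. Without $b_0$ we would get $b=0$, although $\Run(g_0)=1$.
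\end{example}

\begin{example}[Simultaneous Substitution]
\label{ex:subst}
Let $t_0$ lead from $\ell_0$ to $\ell_1$ with $(x,y,z)\gets(0,x,0)$. Let $t_1$ be a loop at $\ell_1$ with the guard $y>0\land u=y$ and the update $(y,z)\gets(0,z+u)$, where $u$ is temporary. We can take $\SB(t_1,u)=x$ and $\SB(t_0,x)=\SB(t_1,x)=\SBE(g_0,\ell_1,z)=0$. Replacing first $u$ by $x$ and then $x$ by $0$ would give the expected size bound $0$ for the SCC $\{(g_1,\ell_1,z)\}$. But if $s_0(x)>0$, then $t_1$ sets $z$ to $s_0(x)$.
\end{example}

\section{Proofs}
\label{app:proofs}

We fix a scheduler $\sch$ and an initial state $s_0$. Recall that $\EE$ commutes with countable sums of non-negative random variables and with constant factors from $[0,\infty]$. So no finiteness assumptions are needed below.

\subsection{Proofs for Sect.~\ref{sec:time}}
\label{app:time}

\begin{proof}[of Thm.~\ref{thm:main}]
Put $I_0=0$, and for $n\geq0$ let
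\begin{align*}
X_n&=\max\{\rk(c_n),0\}, & D_{n+1}&=[G_{n+1}\in\GTG],\\
I_{n+1}&=[G_{n+1}\in\GTNI], & J_n&=(1-I_n)\cdot I_{n+1}.
\end{align*}
So $J_n=1$ means that a visit to $\GTNI$ begins in $c_n$.

\medskip\noindent\emph{Step 1: One step of the program.}
We claim that for all $n\geq0$,
\begin{equation}
\label{eq:step}
\EE(D_{n+1})+\EE(I_{n+1}X_{n+1})\;\leq\;\EE(I_{n+1}X_n).
\end{equation}
It suffices to show this under the condition $c_n=c$, for each of the countably many $c$ with $\PP(c_n=c)>0$. The condition determines $g=G_{n+1}$, and hence $D_{n+1}$ and $I_{n+1}$. If $g\notin\GTNI$, then both sides are $0$. So let $\sch(c)=(g,\tilde s)$ with $g\in\GTNI$.
\begin{itemize}
\item Suppose that some successor of $c$ has negative rank. Then $g\notin\GTG$ by Boundedness~(b), and all successors have negative rank by Boundedness~(a). So the left-hand side is $0$.
\item Otherwise $X_{n+1}=\rk(c_{n+1})$. So the left-hand side is $[g\in\GTG]+\exp_{\rk,g,\tilde s}$, which is at most $\rk(c)\leq X_n$ by Non-Increase and Decrease.
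\end{itemize}

\noindent\emph{Step 2: Summing over all steps.}
Since $I_{n+1}\leq I_n+J_n$, the right-hand side of \eqref{eq:step} is at most $\EE(I_nX_n)+\EE(J_nX_n)$. As $I_0=0$, induction on $N\geq0$ gives
\[
\sum_{n=1}^{N}\EE(D_n)+\EE(I_NX_N)\;\leq\;\sum_{n=0}^{N-1}\EE(J_nX_n).
\]
The induction involves no subtraction, so it is valid even if some terms are infinite. We drop $\EE(I_NX_N)\geq0$ and let $N\to\infty$:
\begin{equation}
\label{eq:entries}
\sum_{g\in\GTG}\EE(\Run(g))\;=\;\sum_{n\geq1}\EE(D_n)\;\leq\;\EE\Bigl(\sum_{n\geq0}J_nX_n\Bigr).
\end{equation}

\noindent\emph{Step 3: Bounding the ranks at the entries.}
Consider an admissible run. If $J_0=1$, then $\GTNI$ has an initial member, so in any case $J_0X_0\leq|s_0|(b_0)$. If $J_n=1$ for some $n\geq1$, then $G_n\notin\GTNI$ leads to the location $L_n$ where $G_{n+1}\in\GTNI$ starts. Thus $(h,\ell)=(G_n,L_n)$ is an entry, and
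\[
X_n\;\leq\;a_\ell+\sum_{x\in\PV}a_{\ell,x}\cdot|\sigma_n(x)|\;\leq\;a_\ell+\sum_{x\in\PV}a_{\ell,x}\cdot\Size(h,\ell,x).
\]
Each entry $(h,\ell)$ arises for at most $\Run(h,\ell)$ indices $n$. Hence \eqref{eq:entries} implies
\begin{equation}
\label{eq:product}
\begin{split}
&\sum_{g\in\GTG}\EE(\Run(g))\\
&\qquad\leq\;|s_0|(b_0)+\sum_{(h,\ell)\in\Ent}\EE\Bigl(\Run(h,\ell)\cdot\Bigl(a_\ell+\sum_{x\in\PV}a_{\ell,x}\cdot\Size(h,\ell,x)\Bigr)\Bigr).
\end{split}
\end{equation}
By \eqref{eq:count}, $\Run(h,\ell)$ is at most the constant $|s_0|(\RB(h,\ell))$. Now linearity of $\EE$ and $\EE(\Size(h,\ell,x))\leq|s_0|(\SBE(h,\ell,x))$ show that the right-hand side is at most $|s_0|(b)$. \qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:refined}]
For each chosen entry, split off the term $\EE(\Run(h,\ell))\cdot a_\ell$ in \eqref{eq:product}. By \eqref{eq:count}, $\EE(\Run(h,\ell))\leq\EE(\Run(h))\leq|s_0|(\RBE(h))$. All other terms are bounded as before. \qed
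\end{proof}

\subsection{Proof for Sect.~\ref{sec:size}}

\begin{proof}[of Thm.~\ref{thm:size}]
For $n\geq1$, let $\alpha_n=(G_n,L_n,x)$ and $\delta_n=|\sigma_n(x)-\sigma_{n-1}(x)|$. Every node of $C$ has an incoming edge, so by (G2) its general transition is not initial. In particular, $\alpha_1\notin C$.

Let $\alpha\in C_x$, and suppose that $\alpha_m=\alpha$ in an admissible run. Take the largest $k$ with $1\leq k<m$ and $\alpha_k\notin C$. Then $\alpha_{k+1},\dots,\alpha_m\in C_x$, and $\alpha_k\in P_x$ by (G1). Moreover, $|\sigma_m(x)|\leq|\sigma_k(x)|+\delta_{k+1}+\dots+\delta_m$. Taking the supremum over all such $m$ gives
\begin{equation}
\label{eq:size}
\Size(\alpha)\;\leq\;\sum_{\beta\in P_x}\Size(\beta)+\sum_{\gamma\in C_x}\;\sum_{n\geq1}\,[\alpha_n=\gamma]\cdot\delta_n.
\end{equation}

We claim that for $\gamma=(g,\ell,x)\in C_x$ and $n\geq1$,
\begin{equation}
\label{eq:change}
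\EE([\alpha_n=\gamma]\cdot\delta_n)\;\leq\;\PP(G_n=g)\cdot|s_0|(\Delta(\gamma)).
\end{equation}
Again we condition on an event $c_{n-1}=c$ of positive probability. Both sides are $0$ unless $\sch(c)=(g,\tilde s)$ for some $\tilde s$. In that case, $c$ was reached by a transition $t'\in\T$ with target $\ell_g$, because $g$ is not initial. So $|\tilde s(y)|\leq|s_0|(\SB(t',y))$ for all $y\in\PV$. If $t\in g$ has positive probability, then the successors of $c$ via $t$ are admissible and store the temporary values of $\tilde s$. So $|\tilde s(u)|\leq|s_0|(\SB(t,u))$ for all temporary $u$. Given that $t$ is drawn, the mean of $\delta_n$ is therefore at most
\[
|\tilde s|(\mathrm{ch}(t,x))\;\leq\;|s_0|(\theta_t(\mathrm{ch}(t,x))),
\]
since $\mathrm{ch}(t,x)$ is weakly increasing. Weighting this by the probability of $t$ and summing over all $t\in g$ with target $\ell$ proves \eqref{eq:change}.

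Finally, we take expected values in \eqref{eq:size} and apply \eqref{eq:change}. The theorem follows, as $\EE(\Size(\beta))\leq|s_0|(\SBE(\beta))$ and $\sum_{n\geq1}\PP(G_n=g)=\EE(\Run(g))\leq|s_0|(\RBE(g))$. \qed
\end{proof}

\end{document}
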